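# A short proof of the covariance and identifiability theorems for CARFIMA processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tsai (2009) determined the autocovariance of a continuous-time ARMA process driven by fractional Brownian motion, for every Hurst index $0<H<1$. He also obtained its stationarity condition, its spectral density and its identifiability from sampled data. We give a short, self-contained proof of all four theorems. The key formula is $\gamma(h)=\frac12\int|h+x|^{2H}\nu(dx)$, where the signed measure $\nu$ does not depend on $H$. One integration by parts gives the exact covariance formulas. The binomial expansion gives a complete asymptotic series, and the coefficients of that series identify the model.

## 1. The theorems

Let $B$ be a continuous two-sided fractional Brownian motion with index $H\in(0,1)$. It is centred and Gaussian, with

$$
E B_sB_t=K(s)+K(t)-K(s-t),\qquad K(x)=\tfrac12|x|^{2H}.
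$$

Fix $\sigma>0$, $\alpha_0\in\mathbb R$, integers $0\le q<p$, and real polynomials

$$
\alpha(z)=z^p-\alpha_pz^{p-1}-\dots-\alpha_1,\qquad \beta(z)=1+\beta_1z+\dots+\beta_qz^q,\qquad \alpha_1\ne0.
$$

Let $A$ be the $p\times p$ companion matrix with ones on the superdiagonal and last row $(\alpha_1,\dots,\alpha_p)$. Its eigenvalues are the zeros of $\alpha$. We call $A$ *stable* if they all have negative real part. Let $e_1,\dots,e_p$ be the standard basis and $b=(1,\beta_1,\dots,\beta_q,0,\dots,0)^\top$.

The CARFIMA$(p,H,q)$ process is $Y_t=b^\top X_t$, where

$$
X_t=X_0+\int_0^t(AX_s+\alpha_0e_p)\,ds+\sigma e_pB_t,\qquad t\ge0. \tag{1}
$$

We keep the numbering of Tsai [10]. Theorem 2 is the central result.

**Theorem 1 (stationarity).** *The solution of (1) with deterministic $X_0$ is asymptotically stationary if and only if $A$ is stable. If $A$ is stable, a stationary solution exists and is unique in law. For this solution, $EY_t=-\alpha_0/\alpha_1$, the variables $Y_0$ and $(B_t)_{t\ge0}$ are jointly Gaussian, and*

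$$
\operatorname{Cov}(Y_0,B_t)=H\sigma\, b^\top\!\int_0^\infty e^{Au}e_p\{(u+t)^{2H-1}-u^{2H-1}\}\,du. \tag{2}
$$

Asymptotic stationarity may refer either to the finite-dimensional laws or to the first two moments. The proof covers both. In the remaining theorems, $A$ is stable, the solution is stationary, and $\gamma(h)=\operatorname{Cov}(Y_{t+h},Y_t)$.

**Theorem 2 (covariance).**

*(a) Let $V=\sigma^2\int_0^\infty e^{Au}e_pe_p^\top e^{A^\top u}du$. For $h\ge0$,*

$$
\gamma(h)=Hb^\top A\left\{\int_0^h e^{A(h-u)}u^{2H-1}du-\int_h^\infty e^{A(u-h)}u^{2H-1}du-\int_0^\infty e^{A(u+h)}u^{2H-1}du\right\}Vb .
$$

*(b) If the zeros $\lambda_1,\dots,\lambda_p$ of $\alpha$ are distinct, then for $h\ge0$,*

$$
\gamma(h)=\frac{\Gamma(2H+1)}2\sum_{i=1}^pc_i\,U(\lambda_i,h),\qquad c_i=\frac{\sigma^2\beta(\lambda_i)\beta(-\lambda_i)}{\alpha'(\lambda_i)\alpha(-\lambda_i)},
$$

*where*

$$
U(\lambda,h)=2(-\lambda)^{1-2H}\cosh(\lambda h)+\lambda^{1-2H}e^{\lambda h}P(2H,\lambda h)-(-\lambda)^{1-2H}e^{-\lambda h}P(2H,-\lambda h).
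$$

*Here $P(a,z)=\Gamma(a)^{-1}\int_0^ze^{-u}u^{a-1}du$, integrated along the segment, and all powers are principal.*

*(c) If $H\ne\frac12$, then as $h\to\infty$,*

$$
\gamma(h)\sim\sigma^2H(2H-1)\frac{\beta(0)^2}{\alpha(0)^2}\,h^{2H-2}.
$$

**Theorem 3 (spectrum).** *With $C_H=\Gamma(2H+1)\sin(\pi H)/(2\pi)$, the spectral density of $Y$ is*

$$
f(\omega)=\sigma^2C_H|\omega|^{1-2H}\frac{|\beta(i\omega)|^2}{|\alpha(i\omega)|^2}.
$$

**Theorem 4 (identifiability).** *Fix $\Delta>0$. Consider the models in which $H\neq\frac12$, the polynomials $\alpha$ and $\beta$ have no common zero, and all their zeros have negative real part. If two such models have different $(H,\sigma,\alpha,\beta)$, then the spectral densities of their samples $(Y_{n\Delta})_n$ differ on a set of positive Lebesgue measure.*

In [10] the parameter vector formally includes $\alpha_0$. The spectral density does not depend on $\alpha_0$, so it must be left out of Theorem 4. It is recovered from the mean $-\alpha_0/\alpha_1$.

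## 2. Earlier work and what is new

**The existing proof.** Tsai and Chan [11, 12] treated $H>\frac12$, and Tsai [10] treated the full range. I know of no simpler published proof of the full statements. The argument in [10] runs as follows.

- It uses different isometries for stochastic integrals in the cases $H>\frac12$ and $H<\frac12$, and develops the second one on half-lines.
- Theorem 2(a) is reduced from double integrals by a Lyapunov equation, and 2(b) from double sums over the eigenvalues.
- Theorem 2(c) is deduced from 2(b), using asymptotics of the complex incomplete gamma function and a further double-sum identity. As written, this step requires distinct eigenvalues.
- Theorem 4 is proved by extracting successive limits from logarithmic derivatives of the derivative of the aliased spectrum.
- The higher-order steps of Theorem 4, the proof of Theorem 3, and the stability criterion are referred to analogous arguments in [11, 12].

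**Related methods.** For $p=1$, Cheridito, Kawaguchi and Maejima [3, Theorem 2.3] obtained a complete asymptotic series for $\gamma$. Barndorff-Nielsen and Basse-O'Connor [1] obtained the leading term for more general noises with stationary increments. Both papers construct the solution by pathwise integration by parts, as we do. Guinea Juliá and Roux [4] give second-moment formulas of the same kind for delay equations. Kalemkerian [5] treats iterated Ornstein–Uhlenbeck processes with $H>\frac12$ through pairwise cross-covariances.

One can also start from the spectral isometry of Pipiras and Taqqu [9]. This gives Theorem 3 quickly, but leaves a singular Fourier integral to evaluate and expand. In discrete time, Lieberman and Phillips [6] carry out such an expansion using Erdélyi's theory.

The cancellation in (4) below is the classical principle of generalized covariances; see Matheron [8]. The formulas for the short-memory covariance $r$ are also classical; see Brockwell [2]. We prove both where they are used.

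**What is new.** The contribution is the reduction to formula (8) and the deductions from it, in particular the proof of identifiability from the tail of $\gamma$. The argument treats $H<\frac12$ and $H>\frac12$ together. It needs no theory of stochastic integration, no Lyapunov equation, no asymptotics of special functions or Fourier integrals, and no analysis of the aliased spectrum. It uses no result from the papers above.

The argument also proves more than [10]:

1. It gives the complete asymptotic series (10) for $\gamma$, with repeated eigenvalues allowed.
2. It shows that the model is identified by the values of $\gamma$ on **any unbounded set of lags**, even when $p$ and $q$ are unknown.

## 3. The key formula

Call $\phi:\mathbb R\to\mathbb C$ *admissible* if it is piecewise $C^1$ with finitely many pieces, and $\phi$ and $\phi'$ decay exponentially. Write $d\phi$ for its Stieltjes measure, which is $\phi'(u)\,du$ plus point masses at the jumps. This measure has exponentially small tails and **total mass zero**. Integration by parts gives

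$$
\int F\,d\phi=-\int F'(u)\phi(u)\,du. \tag{3}
$$

We use (3) for $F(u)=e^{zu}$ with $|\operatorname{Re}z|$ small, and for translates of $K$. The latter is valid for every $H\in(0,1)$, because $K$ is locally absolutely continuous, with $K'(u)=H\operatorname{sgn}(u)|u|^{2H-1}$.

Put $Z^\phi_t=\int B_{t-u}\,d\phi(u)$. Fubini's theorem applies since $E|B_sB_t|\le|s|^H|t|^H$, and gives

$$
E\,Z^\phi_{t+h}\overline{Z^\phi_t}=-\iint K(h-u+v)\,d\phi(u)\,d\bar\phi(v). \tag{4}
$$

Indeed, each of the other two terms in the covariance of $B$ depends on only one of $u,v$, and so integrates to zero.

### The stationary solution

Let $A$ be stable. Set $m=-(\alpha_0/\alpha_1)e_1$, so that $Am=-\alpha_0e_p$, and define

$$
W_t=\sigma\int_{-\infty}^te^{A(t-s)}e_pB_s\,ds,\qquad X_t^*=m+AW_t+\sigma e_pB_t .
$$

Almost surely the integral converges for all $t$, because $E|B_s|\le|s|^H$. Since $W'=X^*-m$, the process $X^*$ solves (1). Since $\int_0^\infty Ae^{Au}du=-I$,

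$$
X^*_t=m+\sigma\int_0^\infty Ae^{Au}e_p\,(B_{t-u}-B_t)\,du .
$$

The increments of $B$ are stationary. Hence $X^*$ is stationary with mean $m$, and it is jointly Gaussian with $B$.

Every solution of (1) satisfies

$$
X_t-X_t^*=e^{At}(X_0-X^*_0)\longrightarrow0\qquad(t\to\infty) \tag{5}
$$

almost surely, and also in $L^2$ if $X_0\in L^2$. So every stationary solution has the law of $X^*$. It also has the same joint law with $(B_t)_{t\ge0}$, because (1) expresses $B$ as a function of $X$. We may therefore take $X=X^*$, that is,

$$
Y_t=-\frac{\alpha_0}{\alpha_1}+Z_t^g,\qquad g(u)=\sigma b^\top e^{Au}e_p\,\mathbf 1_{u\ge0}. \tag{6}
$$

### The measure $\nu$

The identity $(zI-A)(1,z,\dots,z^{p-1})^\top=\alpha(z)e_p$ gives, in a strip around the imaginary axis,

$$
G(z):=\int e^{-zu}g(u)\,du=\sigma b^\top(zI-A)^{-1}e_p=\sigma\frac{\beta(z)}{\alpha(z)}.
$$

Define

$$
r(x)=\int g(u+x)g(u)\,du=b^\top e^{A|x|}Vb,\qquad R(z)=\int e^{zx}r(x)\,dx=G(z)G(-z).
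$$

The function $r$ is even and continuous, and both $r$ and $r'$ are admissible. Let $\nu=d(r')$. Applying (3) twice gives

$$
\int e^{zx}\,\nu(dx)=z^2R(z). \tag{7}
$$

**Lemma.** *For every $H\in(0,1)$,*

$$
\boxed{\ \gamma(h)=\frac12\int|h+x|^{2H}\,\nu(dx).\ } \tag{8}
$$

*Proof.* By (3), $\int e^{-zu}dg(u)=zG(z)$. Therefore

$$
-\iint e^{z(v-u)}\,dg(u)\,dg(v)=z^2R(z).
$$

By (7) and the uniqueness of Fourier transforms, $\nu$ is the image of $-dg\otimes dg$ under $(u,v)\mapsto v-u$. Now apply (4) with $\phi=g$. ∎

## 4. Proof of Theorem 2

**(a)** Integrate (8) by parts. Since $r'$ is odd, this gives $\gamma(h)=\int K'(u)\,r'(h-u)\,du$. Splitting the integral at $0$ and $h$, we get

$$
\frac{\gamma(h)}H=\int_0^hr'(h-u)u^{2H-1}du-\int_h^\infty r'(u-h)u^{2H-1}du-\int_0^\infty r'(u+h)u^{2H-1}du. \tag{9}
$$

For $x>0$ we have $r'(x)=b^\top Ae^{Ax}Vb$, so this is (a).

**(b)** The rational function $R$ is even and vanishes at infinity. Its poles are simple and lie among the $\pm\lambda_i$, and its residue at $\lambda_i$ is $c_i$. Hence

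$$
R(z)=\sum_ic_i\Big(\frac1{z-\lambda_i}-\frac1{z+\lambda_i}\Big)=\int e^{zx}\sum_ic_ie^{\lambda_i|x|}\,dx .
$$

Thus $r'(x)=\sum_ic_i\lambda_ie^{\lambda_ix}$ for $x>0$.

By the definition of $P$,

$$
\int_0^he^{-\zeta u}u^{2H-1}du=\Gamma(2H)\,\zeta^{-2H}P(2H,\zeta h).
$$

When $\operatorname{Re}\zeta>0$, the same integral over $(0,\infty)$ equals $\Gamma(2H)\zeta^{-2H}$. So, with $\lambda e^{\lambda x}$ in place of $r'(x)$, the three signed terms in (9) are $\Gamma(2H)$ times

$$
\lambda^{1-2H}e^{\lambda h}P(2H,\lambda h),\qquad(-\lambda)^{1-2H}e^{-\lambda h}\{1-P(2H,-\lambda h)\},\qquad(-\lambda)^{1-2H}e^{\lambda h}.
$$

These add up to $U(\lambda,h)$. Since $H\Gamma(2H)=\Gamma(2H+1)/2$, part (b) follows.

**(c)** Write the Taylor series of (7) at zero as $z^2R(z)=\sum_{j\ge1}\rho_jz^{2j}$. We prove that for every $N\ge1$, as $h\to\infty$,

$$
\gamma(h)=\frac12\sum_{j=1}^N\binom{2H}{2j}(2j)!\,\rho_j\,h^{2H-2j}+O(h^{2H-2N-2}). \tag{10}
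$$

The binomial expansion

$$
|1+y|^{2H}=\sum_{k=0}^{2N+1}\binom{2H}{k}y^k+O(|y|^{2N+2})
$$

holds uniformly for **all** real $y$. For $|y|\le\frac12$ this is Taylor's theorem. For $|y|\ge\frac12$, every term on either side is $O(|y|^{2N+2})$.

Put $y=x/h$, multiply by $h^{2H}/2$, and integrate against $\nu$. The remainder is integrable because $|\nu|$ has all moments. By (7), the mass and the odd moments of $\nu$ vanish, and $\int x^{2j}\nu(dx)=(2j)!\,\rho_j$. So (8) yields (10).

Since $\rho_1=R(0)=\sigma^2\beta(0)^2/\alpha(0)^2>0$, the case $N=1$ gives (c). ∎

## 5. Proof of Theorem 4

We prove a stronger statement.

**Proposition.** *Consider two stable models, of any orders, at least one of which has $H\ne\frac12$. Suppose their autocovariances agree on an unbounded set of positive lags. Then they have the same $H$ and the same $R$. If both satisfy the hypotheses of Theorem 4, they have the same $(H,\sigma,\alpha,\beta)$.*

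*Proof.* By (10), $\gamma$ has exact order $h^{2H-2}$ if $H\ne\frac12$, and decays faster than every power if $H=\frac12$. So the two models have the same $H$, and $H\neq\frac12$.

As $2H$ is not an integer, none of the numbers $\binom{2H}{2j}$ vanishes. Suppose the two sequences $(\rho_j)$ first differ at index $j$. By (10), the difference of the autocovariances is then asymptotic to a nonzero multiple of $h^{2H-2j}$. It therefore cannot vanish on an unbounded set, a contradiction. So the two rational functions $R$ have the same Taylor series, and they coincide.

Now recall that

$$
R(z)=\sigma^2\frac{\beta(z)\beta(-z)}{\alpha(z)\alpha(-z)}.
$$

Under the hypotheses of Theorem 4, the poles of $R$ in the left half-plane are exactly the zeros of $\alpha$, and its zeros there are exactly those of $\beta$, with multiplicities. Since $\alpha$ is monic and $\beta(0)=1$, both polynomials are determined. Then $R(0)$ determines $\sigma$. ∎

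If two sampled spectral densities agree almost everywhere, their Fourier coefficients $\gamma(n\Delta)$ agree for all $n$. The Proposition then gives Theorem 4. ∎

## 6. Proof of Theorem 3

We use the classical integral

$$
K(x)=C_H\int_{\mathbb R}(1-\cos\omega x)\,|\omega|^{-1-2H}d\omega, \tag{11}
$$

which underlies the spectral description of fractional Brownian motion [7]. To verify it, scale to $x=1$ and write $\Gamma(2H+1)\,\omega^{-1-2H}=\int_0^\infty s^{2H}e^{-s\omega}ds$. Tonelli's theorem and Euler's beta integral give

$$
\Gamma(2H+1)\int_0^\infty\frac{1-\cos\omega}{\omega^{1+2H}}\,d\omega=\int_0^\infty\frac{s^{2H-1}}{1+s^2}\,ds=\frac{\pi}{2\sin\pi H},
$$

which is (11).

Let $\phi$ be admissible and put $\hat\phi(\omega)=\int e^{-i\omega u}\phi(u)\,du$. Insert (11) into (4). Fubini's theorem applies because the integrand in (11) is nonnegative and (4) converges absolutely. The constant $1$ integrates to zero against $d\phi$, and $\int e^{-i\omega u}d\phi(u)=i\omega\hat\phi(\omega)$ by (3). The two exponentials in the cosine contribute equally, by the substitution $\omega\mapsto-\omega$. Hence

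$$
E\,Z^\phi_{t+h}\overline{Z^\phi_t}=C_H\int e^{i\omega h}\,|\hat\phi(\omega)|^2\,|\omega|^{1-2H}d\omega. \tag{12}
$$

Take $\phi=g$, for which $\hat g(\omega)=\sigma\beta(i\omega)/\alpha(i\omega)$. Then (12) reads $\gamma(h)=\int e^{i\omega h}f(\omega)\,d\omega$. ∎

## 7. Proof of Theorem 1

**The stable case.** Section 3 established existence, uniqueness in law, the mean and joint Gaussianity. Asymptotic stationarity follows from (5). By (6), the zero mass of $dg$, and (3),

$$
\operatorname{Cov}(Y_0,B_t)=\int\{K(u)-K(t+u)\}\,dg(u)=\int_0^\infty\{K'(t+u)-K'(u)\}\,g(u)\,du .
$$

This is (2).

**The unstable case.** Let $X_0$ be deterministic. Choose an eigenvalue $\lambda=a+i\tau$ with $a\ge0$, and a vector $w\ne0$ with $w^\top A=\lambda w^\top$. Then $w^\top e_p\ne0$, since otherwise $w^\top$ would annihilate the basis $e_p,Ae_p,\dots,A^{p-1}e_p$. Normalize $w$ so that $\sigma w^\top e_p=1$.

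By (1), the process $\xi_t=w^\top(X_t-EX_t)$ satisfies $\xi_t=\lambda\int_0^t\xi_s\,ds+B_t$. Since $B_0=0$, it follows that

$$
\xi_t=B_t+\lambda\int_0^te^{\lambda u}B_{t-u}\,du=Z_t^{\phi_t},\qquad\phi_t(u)=e^{\lambda u}\mathbf 1_{[0,t)}(u).
$$

For $|\omega-\tau|\le1/t$,

$$
\operatorname{Re}\hat\phi_t(\omega)=\int_0^te^{au}\cos\big((\tau-\omega)u\big)\,du\ge\frac t2 .
$$

So (12) gives

$$
E|\xi_t|^2\ge\frac{C_H\,t^2}{4}\int_{|\omega-\tau|\le1/t}|\omega|^{1-2H}d\omega .
$$

The right side has order $t$ if $\tau\ne0$, and order $t^{2H}$ if $\tau=0$. In both cases it tends to infinity. The Gaussian vectors $X_t$ therefore have unbounded covariance matrices, so neither their laws nor their second moments converge. ∎
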